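\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Lp}[1]{\left\|#1\right\|_{L^p}}
\newcommand{\dd}{\mathrm{d}}

\title{Gaussian Approximation of Quantization Error:\\ A Short Proof via Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the comparison between random spherical coding and additive white Gaussian noise (AWGN). Kipnis and Reeves proved that, for an input of known magnitude, the $p$-Wasserstein distance between the outputs of the code and of a matched AWGN channel is at most a dimension-free multiple of the noise level per coordinate. We give a short, self-contained proof of both the fixed-rate and the high-rate forms of this theorem. The angle between the input and the selected codeword has a strongly log-concave density, so a lower bound on this density at one point controls all the required moments. The argument also removes the lower bound on the codebook size assumed in the high-rate form, and makes the constant in that form absolute.
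\end{abstract}

\section{Introduction}

An estimator that is fed compressed data is much easier to analyze if the compression error can be treated as independent Gaussian noise. Such additive models are long established in quantization theory, where they are usually justified at high resolution \cite{GN}. Kipnis and Reeves \cite{KR} justified the model at every fixed bitrate for random spherical codes. For an input $x\in\reals^n$ of known magnitude, they coupled the code output $Y$ with an additive white Gaussian noise (AWGN) observation $Z=x+\sigma W$ so that $\|Y-Z\|$ is of order $\sigma$, while the noise itself has norm of order $\sigma\sqrt n$. Their results on parameter estimation, compressed sensing, and indirect source coding all rest on this comparison.

In this paper, we give a simpler proof of it. The coupling is easy to construct, and the difficulty lies in bounding its cost. We replace that part of the argument by a convexity property and an estimate of a density at a single point.

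\subsection{Overview of Main Contributions}

Let $\alpha^*$ be the angle between the input and the nearest of $M$ random codewords. The task is to show that $\alpha^*$ lies within $O(\sin\alpha/\sqrt n)$ of a prescribed angle $\alpha$ for which $M\sin^{n-1}\alpha$ is of order one. Our proof has two steps.
\begin{itemize}
\item \emph{Log-concavity:} The density $g$ of $\alpha^*$ is strongly log-concave. A random variable with a log-concave density $g$ lies within $O(1/g(a))$ of \emph{any} point $a$, with exponential tails. Strong log-concavity adds Gaussian tails about the mode.
\item \emph{One evaluation:} With probability bounded away from zero, no codeword is within angle $\alpha$ of the input. Hence $g(\alpha)$ is comparable to $M$ times the angle density of a single codeword, and this product is of order $\sqrt n/\sin\alpha$.
\end{itemize}
We recover Theorems 1--4 of \cite{KR} in full. The high-rate bound is also strengthened: it holds for every $M\ge2$ with the constant $15$, so it covers bitrates that tend to zero as well.

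\subsection{Background and Related Works}

The geometric analysis of random spherical codes goes back to Shannon \cite{Shannon}, Sakrison \cite{Sakrison}, and Wyner \cite{Wyner}. Their expected distortion was recently studied through extreme-value theory in \cite{PZ}. For dithered lattice quantizers, Zamir and Feder \cite{ZF} obtained a Gaussian approximation in relative entropy.

The closest work is \cite{KR}, which contains the only earlier proof of the Wasserstein bounds known to us. That proof estimates the measure of a spherical cap from both sides and derives separate upper and lower tail bounds for $\sin\alpha^*$. It converts these into moment bounds for the angle by trigonometric identities, treating obtuse angles separately. It then moves the center from an auxiliary angle to the prescribed one, distinguishing ranges of $n$ and $p$ at fixed rate. The Gaussian terms are handled by the concentration inequality for Lipschitz functions.

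We keep the coupling of \cite{KR} and its splitting of the cost into an angular part and a Gaussian part. Of the steps just listed, we need only a standard upper bound on the measure of one cap. A single elementary lemma then treats both tails, both rate regimes, and the Gaussian terms. At fixed rate, the intermediate estimates of \cite{KR} locate $\alpha^*$ more precisely than ours, to within $O(n^{-1}\log n)$. This precision does not affect the theorems, because the Gaussian terms already contribute as much as an angular error of order $n^{-1/2}$.

The facts about log-concavity that we use are classical. Monotone hazard rates and the tail bounds they imply come from reliability theory \cite{BMP,BB}, the log-concavity of order statistics appears in \cite{HG}, and strong log-concavity is surveyed in \cite{SW}. Boucheron and Thomas \cite{BT} used monotone hazard rates to prove concentration of order statistics about their means. Our contribution is to apply these ideas to $\alpha^*$, where one value of the density gives both the location and the spread. We prove all the properties of log-concave densities that we need.

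Section~\ref{sec:main} states the results, and Section~\ref{sec:app} records a consequence for estimation. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:conc} concludes.

\section{Main Results}\label{sec:main}

Theorems 1--4 are numbered as in \cite{KR}. We write $\|\cdot\|$ for the Euclidean norm and $\Lp{\xi}=\ex{|\xi|^p}^{1/p}$ for a real random variable $\xi$. Throughout, $n\ge2$.\footnote{For $n=1$, the rate in Theorem~\ref{thm:high} is undefined. Theorem~\ref{thm:coupling} holds with $B=0$ and $\alpha^*\in\{0,\pi\}$, and Theorem~\ref{thm:fixed} follows from \eqref{eq:split} and $|\alpha^*-\alpha|\le\pi$.}

\begin{definition}[Random Spherical Code]
Let $C(1),\dots,C(M)$ be independent and uniform on the unit sphere of $\reals^n$. Write the input as $x=\|x\|v$ with $\|v\|=1$, using a fixed direction $v$ if $x=0$. Let $C(i^*)$ be the almost surely unique codeword that makes the smallest angle with $v$, and call this angle $\alpha^*\in[0,\pi]$. The output of the $(n,M)$ random spherical code with magnitude $\rho$ is $Y=\rho\,C(i^*)$.
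\end{definition}

By symmetry, the law of $\alpha^*$ is the same for every input.

\subsection{Approximation using AWGN}

We compare $Y$ with $Z=x+\sigma W$, where $W\sim\normal(0,I_n)$. The first result reduces the comparison to the plane.

\begin{thm}\label{thm:coupling}
For every $x\in\reals^n$, $M\ge1$, and $\rho,\sigma>0$, the vectors $Y$ and $Z$ can be coupled so that
\begin{align}\label{eq:coupling}
\|Y-Z\|^2=(\rho\cos\alpha^*-\|x\|-\sigma A)^2+(\rho\sin\alpha^*-\sigma B)^2,
\end{align}
where $\alpha^*$, $A\sim\normal(0,1)$, and $B\sim\chi_{n-1}$ are independent.
\end{thm}

Let $\gamma>0$ be a nominal value of $\|x\|$. The triangle inequality in $\reals^2$ gives
\begin{align}\label{eq:UB}
\|Y-Z\|\le\bigl|\|x\|-\gamma\bigr|+\sigma\Delta,
\end{align}
where
\begin{align}\label{eq:Delta}
\Delta\coloneqq\frac1\sigma\sqrt{(\rho\cos\alpha^*-\gamma-\sigma A)^2+(\rho\sin\alpha^*-\sigma B)^2}.
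\end{align}
We say that $(\rho,\sigma)$ is \emph{matched to the rate} $r>0$ if
\begin{align}\label{eq:matched}
\rho=\frac{\gamma}{\sqrt{1-2^{-2r}}},\qquad \sigma=\frac{\gamma}{\sqrt n\sqrt{2^{2r}-1}}.
\end{align}
The next two theorems are the core of the approximation. They say that $\Delta$ is sub-Gaussian uniformly in $n$ at a fixed rate, and sub-exponential uniformly in both $n$ and $M$.

\begin{thm}\label{thm:fixed}
Let $R>0$ and $M=\lceil2^{nR}\rceil$, and let $(\rho,\sigma)$ be matched to $R$. There is a number $C_R$, depending on $R$ alone, such that
\begin{align*}
\Lp{\Delta}\le C_R\sqrt p,\qquad p\ge1.
\end{align*}
\end{thm}

\begin{thm}\label{thm:high}
Let $M\ge2$, and let $(\rho,\sigma)$ be matched to $\tilde R=\frac1{n-1}\log_2M$. Then
\begin{align*}
\Lp{\Delta}\le15\,p,\qquad p\ge1.
\end{align*}
\end{thm}

The version of Theorem~\ref{thm:high} in \cite{KR} assumes $M\ge\sqrt n(\csc\beta)^{n-1}$ for some $\beta\in(0,\pi/2)$, and its constant depends on $\beta$. That assumption implies $M\ge2$, so the statement above contains it.

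\subsection{Bounds on Wasserstein Distance}

For distributions $P$ and $Q$ on $\reals^n$, the distance $W_p(P,Q)$ is the infimum of $\ex{\|U-U'\|^p}^{1/p}$ over all couplings of $U\sim P$ and $U'\sim Q$.

\begin{thm}\label{thm:Wp}
Let $p\ge1$, and let $X$ be a random vector, independent of the codebook, with $\ex{\|X\|^p}<\infty$. Let $Y$ be the code output for the input $X$, and let $Z=X+\sigma W$ with $W\sim\normal(0,I_n)$ independent of $X$. Then
\begin{align*}
W_p(P_Y,P_Z)\le\ex{\bigl|\|X\|-\gamma\bigr|^p}^{1/p}+
\begin{cases}
\sigma C_R\sqrt p&\text{in the setting of Theorem~\ref{thm:fixed}},\\
15\,\sigma p&\text{in the setting of Theorem~\ref{thm:high}}.
\end{cases}
\end{align*}
\end{thm}

\begin{proof}
Use the coupling of Theorem~\ref{thm:coupling} conditionally on $X$. The conditional laws of $W$ and of $\Delta$ do not depend on $X$. Thus $W$ is independent of $X$, and Theorems~\ref{thm:fixed} and \ref{thm:high} apply to $\Delta$. Now take $L^p$ norms in \eqref{eq:UB}.
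\end{proof}

The bound also holds in the degenerate case $\gamma=0$, where $Y=0$ and $Z=X$.

\section{Application to Parameter Estimation}\label{sec:app}

Since Theorem~\ref{thm:high} does not restrict the bitrate, the comparison of risks in \cite{KR} holds with one constant for every bit budget, including budgets sublinear in $n$.

\begin{cor}
Let $X\sim P_\theta$, where $\theta\in\reals^d$, and suppose that $\ex{(\|X\|-\gamma)^2}\le\tau^2$. Define $Y$ and $Z$ as in Theorem~\ref{thm:Wp}, with $M\ge2$ and $(\rho,\sigma)$ matched to $\tilde R$. Every $L$-Lipschitz estimator $\hat\theta:\reals^n\to\reals^d$ satisfies
\begin{align*}
\left|\ex{\|\hat\theta(Y)-\theta\|^2}^{1/2}-\ex{\|\hat\theta(Z)-\theta\|^2}^{1/2}\right|\le L(\tau+30\sigma).
\end{align*}
\end{cor}

\begin{proof}
Under any coupling, Minkowski's inequality bounds the left side by $L\,\ex{\|Y-Z\|^2}^{1/2}$. Apply Theorem~\ref{thm:Wp} with $p=2$.
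\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\subsection{The Coupling}

The construction, due to \cite{KR}, gives the noise the same transverse direction as the selected codeword.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Almost surely, $C(i^*)=v\cos\alpha^*+H\sin\alpha^*$ for a unique unit vector $H\in v^\perp$. Orthogonal maps that fix $v$ preserve both the law of the codebook and the index $i^*$, so $H$ is uniform on the unit sphere of $v^\perp$. Draw $A\sim\normal(0,1)$ and $B\sim\chi_{n-1}$ independently of each other and of the codebook. Then $BH$ is a standard Gaussian vector in $v^\perp$, and hence $W\coloneqq Av+BH\sim\normal(0,I_n)$. Expanding $Y-x-\sigma W$ in the orthonormal pair $(v,H)$ gives \eqref{eq:coupling}.
\end{proof}

\subsection{Log-Concave Densities}

We will apply the following lemma to each of $\alpha^*$, $A$, and $B$.

\begin{lem}\label{lem:lc}
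Let $T$ have density $g=e^{-V}$ on an open interval $I$, where $V$ is smooth and $V''\ge\kappa\ge0$. Let $p\ge1$.
\begin{itemize}
\item[(a)] The function $y\mapsto-\ln\pr{T>y}$ is convex on $I$.
\item[(b)] For every $a\in I$, we have $\Lp{T-a}\le p/g(a)$.
\item[(c)] If $\kappa>0$ and $m$ is the mode of $g$, possibly an endpoint of $I$, then $\Lp{T-m}\le\sqrt{2p/\kappa}$.
\end{itemize}
\end{lem}

\begin{proof}
The derivative of the function in (a) is the hazard rate $h(y)=g(y)/\pr{T>y}$. Setting $V=+\infty$ outside $I$, we have
\begin{align*}
\frac1{h(y)}=\int_0^\infty e^{-(V(y+u)-V(y))}\,\dd u,\qquad y\in I.
\end{align*}
By convexity, $V(y+u)-V(y)$ is nondecreasing in $y$ and is at least $uV'(y)$. Therefore $h$ is nondecreasing, which proves (a), and $h\ge V'$.

For $t>0$ it follows that $h(a+t)\ge h(a)\ge g(a)$ and, in case (c), that $h(m+t)\ge V'(m+t)\ge\kappa t$, as long as the arguments lie in $I$. Integrating these bounds gives
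\begin{align*}
\pr{T>a+t}\le\pr{T>a}e^{-g(a)t},\qquad \pr{T>m+t}\le\pr{T>m}e^{-\kappa t^2/2},
\end{align*}
and beyond $I$ the left sides vanish. Now add the corresponding inequalities for $-T$. We find that both $\xi=g(a)|T-a|$ and $\xi=\kappa(T-m)^2/2$ satisfy $\pr{\xi>t}\le e^{-t}$, so that $\Lp{\xi}\le\Gamma(p+1)^{1/p}\le p$. The first choice proves (b). The second proves (c), because $\Lp{T-m}^2\le\Lp{(T-m)^2}$.
\end{proof}

\subsection{The Density of the Angle}

In spherical coordinates, the angle between $v$ and a single codeword has density $f(\varphi)=c_n\sin^{n-2}\varphi$ on $(0,\pi)$, where $c_n$ is the normalizing constant. Let $F$ be its distribution function. As the minimum of $M$ independent such angles, $\alpha^*$ has density
\begin{align}\label{eq:g}
g=Mf\,(1-F)^{M-1}.
\end{align}

\begin{lem}\label{lem:angle}
The density \eqref{eq:g} satisfies $(-\ln g)''\ge n-2$ on $(0,\pi)$. Moreover, for $\alpha\in(0,\pi/2)$,
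\begin{align}\label{eq:point}
g(\alpha)\ge\frac{\sqrt n}{5\sin\alpha}\,\lambda\,2^{-\lambda},\qquad\text{where }\lambda\coloneqq M\sin^{n-1}\alpha.
\end{align}
\end{lem}

\begin{proof}
We have $(-\ln f)''(\varphi)=(n-2)/\sin^2\varphi\ge n-2$. Hence $-\ln(1-F)$ is convex by Lemma~\ref{lem:lc}(a), and the first claim follows from \eqref{eq:g}.

For the second claim, substitute $\sin\varphi=\sin\alpha\sin\psi$ with $\psi\in(0,\pi/2)$. Since $\varphi\le\psi$, we have $\dd\varphi/\dd\psi=\sin\alpha\cos\psi/\cos\varphi\le\sin\alpha$, and so
\begin{align*}
F(\alpha)=\int_0^\alpha f(\varphi)\,\dd\varphi\le\sin^{n-1}\alpha\int_0^{\pi/2}f(\psi)\,\dd\psi=\tfrac12\sin^{n-1}\alpha.
\end{align*}
By convexity, $4^{-q}\le1-q$ for $q\in[0,1/2]$. Therefore
\begin{align*}
g(\alpha)\ge Mf(\alpha)\,4^{-MF(\alpha)}\ge\frac{c_n}{\sin\alpha}\,\lambda\,2^{-\lambda}.
\end{align*}
It remains to check that $c_n\ge\sqrt n/5$. This holds for $c_2=1/\pi$. For $n\ge3$, the inequality $\sin\varphi\le e^{-(\varphi-\pi/2)^2/2}$, which follows from $(\ln\sin)''\le-1$, gives $1/c_n\le\sqrt{2\pi/(n-2)}\le5/\sqrt n$.
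\end{proof}

\subsection{Proofs of Theorems~\ref{thm:fixed} and \ref{thm:high}}

Let $(\rho,\sigma)$ be matched to $r$, and put $\alpha=\arcsin(2^{-r})$. Then \eqref{eq:matched} says that
\begin{align*}
\rho\,(\cos\alpha,\sin\alpha)=(\gamma,\sigma\sqrt n).
\end{align*}
By \eqref{eq:Delta}, $\sigma\Delta$ is the distance from $\rho(\cos\alpha^*,\sin\alpha^*)$ to $(\gamma+\sigma A,\sigma B)$. Passing through the point displayed above and bounding a chord by its arc, we obtain
\begin{align}\label{eq:split}
\Delta\le\frac{\sqrt n}{\sin\alpha}\,|\alpha^*-\alpha|+|A|+|B-\sqrt n|.
\end{align}
The densities of $A$ and $B$ are proportional to $e^{-y^2/2}$ on $\reals$ and to $y^{n-2}e^{-y^2/2}$ on $(0,\infty)$. Lemma~\ref{lem:lc}(c) applies to both with $\kappa=1$, and their modes are $0$ and $\sqrt{n-2}$. Since $\sqrt n-\sqrt{n-2}\le\sqrt2$ and $2\sqrt{2p}+\sqrt2\le5\sqrt p$, we conclude that
\begin{align}\label{eq:reduction}
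\Lp{\Delta}\le\frac{\sqrt n}{\sin\alpha}\Lp{\alpha^*-\alpha}+5\sqrt p.
\end{align}
By Lemma~\ref{lem:angle}, we may apply Lemma~\ref{lem:lc} to $\alpha^*$ with $\kappa=n-2$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We claim that for every $a\in(0,\pi)$,
\begin{align}\label{eq:subg}
\Lp{\alpha^*-a}\le5\sqrt{p/n}+1/g(a).
\end{align}
For $n=2$, the left side is at most $\pi<5/\sqrt2$. For $n\ge3$, let $m$ be the mode of $g$. Then $|m-a|\le\ex{|\alpha^*-m|}+\ex{|\alpha^*-a|}$, so Lemma~\ref{lem:lc}(b) and (c) give
\begin{align*}
\Lp{\alpha^*-a}\le2\Lp{\alpha^*-m}+\ex{|\alpha^*-a|}\le2\sqrt{\frac{2p}{n-2}}+\frac1{g(a)}.
\end{align*}
This implies \eqref{eq:subg}, because $n-2\ge n/3$ and $2\sqrt6<5$.

Here $\sin\alpha=2^{-R}$, so $\lambda=\lceil2^{nR}\rceil2^{-(n-1)R}$ lies in $[1,2^{R+1}]$. Combining \eqref{eq:point}, \eqref{eq:reduction}, and \eqref{eq:subg} with $a=\alpha$ yields
\begin{align*}
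\Lp{\Delta}\le5(2^R+1)\sqrt p+5\cdot2^\lambda/\lambda,
\end{align*}
and the last term is bounded in terms of $R$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Here $\sin\alpha=M^{-1/(n-1)}$, so $\lambda=1$ and \eqref{eq:point} reads $g(\alpha)\ge\sqrt n/(10\sin\alpha)$. Lemma~\ref{lem:lc}(b) and \eqref{eq:reduction} give $\Lp{\Delta}\le10p+5\sqrt p\le15p$.
\end{proof}

\begin{remark}
If the size of $C_R$ matters, one can instead apply \eqref{eq:subg} at the angle $a\le\alpha$ for which $M\sin^{n-1}a=1$. There $\sqrt n/g(a)\le10\sin\alpha$ by \eqref{eq:point}. Taylor's theorem for $\ln\sin$ at $\alpha$ gives
\begin{align*}
\frac{(\alpha-a)^2}{2\sin^2\alpha}\le\ln\frac{\sin\alpha}{\sin a}=\frac{\ln\lambda}{n-1}\le\frac{2(R+1)}{n}.
\end{align*}
By \eqref{eq:reduction}, we may therefore take $C_R=5\cdot2^R+2\sqrt{R+1}+15$.
\end{remark}

\section{Conclusions}\label{sec:conc}

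We derived the Gaussian approximation theorem of Kipnis and Reeves from the strong log-concavity of three scalar densities and a lower bound on one of them at a single point. Because the argument works with the angle itself rather than its sine, nothing degenerates as $\alpha$ approaches $\pi/2$. This is why the high-rate bound extends to all bitrates with an absolute constant. It would be interesting to know whether a similar argument applies to structured codebooks, for which the codewords are dependent and the product formula \eqref{eq:g} is not available.

\end{document}
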